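\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\cu}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Statistical stability without slow recurrence]{Strong statistical stability\\ without slow recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

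\begin{document}

\begin{abstract}
We study families of non-uniformly expanding maps in any dimension, with no assumption on the critical set or on the recurrence to it. For $C^\infty$ maps, the invariant density varies continuously in $L^1$ if and only if the expansion times are tight. The same holds for $C^r$ maps whose expansion rate exceeds a sharp threshold. We also obtain a modulus of continuity, which is optimal for polynomial tails.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns maps that expand only on average and may have critical points, and the way their statistics respond to perturbations. Let $M$ be a compact $d$-dimensional Riemannian manifold without boundary, and let $m$ be its normalized volume. We write \emph{acip} for an invariant probability measure that is absolutely continuous with respect to $m$. An ergodic acip describes the time averages of a set of orbits of positive volume, so it is an SRB measure. One speaks of \emph{strong statistical stability} when its density depends continuously on the map in the norm of $L^1(m)$.

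Alves, Bonatti and Viana \cite{ABV} constructed acips for non-uniformly expanding maps under two assumptions on the critical set: it is non-degenerate, and typical orbits have slow recurrence to it. Alves and Viana \cite{AV} gave a criterion for strong statistical stability in terms of induced maps. The general stability theorem, which is the work closest to ours, is due to Alves \cite{A}. It keeps both assumptions. It also requires the time that orbits need to achieve expansion and slow recurrence to have a uniform tail $O(n^{-\gamma})$, with $\gamma>1$. The same requirement appears in its counterpart for random perturbations \cite{AVi}. Continuity in the weak* topology has been obtained through entropy \cite{Ar,VV}. In dimension one there are further stability theorems \cite{FT,AGL}, as well as examples of instability \cite{DT}.

Another line of work, going back to Yomdin \cite{Yom}, uses smoothness in place of geometric assumptions. Adapting methods of Burguet \cite{B2}, Delplanque \cite{D} proved that a $C^r$ one-dimensional map has an acip if its Lyapunov exponent exceeds $\frac1r\log\|f'\|_\infty$ on a set of positive volume. An example in \cite{B1} shows that this threshold cannot be lowered in the description of the basins given in \cite{D}. See also \cite{DL} for the continuity of Lyapunov exponents at measures of large entropy. These works do not address the continuity of densities.

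Here we show that, for sufficiently smooth maps, strong statistical stability is governed by the expansion time alone. Non-degeneracy, slow recurrence and the rate of decay can all be removed from the theorem of \cite{A}, and the hypothesis that remains is necessary.

\subsection{Non-uniformly expanding maps}

Let $f\colon M\to M$ be of class $C^r$, with $r\in\{2,3,\dots,\infty\}$, and let $\cc_f=\{\det Df=0\}$. Set
\[
\phi_f=\log\|Df^{-1}\|,\qquad S_n\phi_f=\sum_{j=0}^{n-1}\phi_f\circ f^j,\qquad R(f)=\max_M(-\phi_f),
\]
where $\phi_f=+\infty$ on $\cc_f$. Thus $e^{-\phi_f}$ is the least singular value of $Df$, and $R(f)\le\log\max\|Df\|$.

\begin{definition}
Given $\lambda>0$, we call $f$ \emph{$\lambda$-expanding} if $\limsup_{n}\frac1nS_n\phi_f<-\lambda$ almost everywhere with respect to $m$. Its \emph{expansion time} is
\[
\ce_f(x)=\min\{N\ge1: S_n\phi_f(x)\le-\lambda n\ \text{ for all } n\ge N\}.
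\]
We call such a map \emph{regular} if at least one of the following holds:
\begin{enumerate}
\item[(r$_1$)] $r=\infty$;
\item[(r$_2$)] $r<\infty$ and $\lambda>R(f)/r$;
\item[(r$_3$)] $r<\infty$ and the $(r-1)$-jet of $\det Df$ vanishes nowhere.
\end{enumerate}
\end{definition}

Conditions (r$_1$) and (r$_2$) allow flat critical points and infinitely many folds. Condition (r$_3$) covers, already for $r=2$, local diffeomorphisms and maps with only fold singularities.

\subsection{Statistical stability}

Let $\cf$ be a family of $\lambda$-expanding $C^r$ maps, with the $C^r$ topology. The same $r$ is used for this topology and in (r$_1$)--(r$_3$). Let $\cd_f$ be the set of densities of the acips of $f$. If there is only one acip, we denote it by $\mu_f$ and its density by $\rho_f$.

\begin{definition}
A map $f\in\cf$ is \emph{statistically stable} in $\cf$ if every $g\in\cf$ close to $f$ has a unique acip and $\|\rho_g-\rho_f\|_1\to0$ as $g\to f$ in $\cf$.
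\end{definition}

\begin{maintheorem}\label{t.A}
Let $f\in\cf$ be regular and have a unique acip. Then $f$ is statistically stable in $\cf$ if and only if
\begin{equation}\label{e.tight}
\lim_{n\to\infty}\ \limsup_{\cf\ni g\to f}\ m\{\ce_g>n\}=0 .
\end{equation}
\end{maintheorem}

Sufficiency comes from a quantitative statement, which does not need uniqueness.

\begin{maintheorem}\label{t.B}
Let $f\in\cf$ be regular. There are $C,c>0$ such that, for every $g\in\cf$ close to $f$, the set $\cd_g$ is nonempty and every $\rho\in\cd_g$ satisfies
\[
\dist_{L^1}(\rho,\cd_f)\le C\Big(\epsilon^c+m\{\ce_f>c|\log\epsilon|\}+m\{\ce_g>c|\log\epsilon|\}\Big),\qquad \epsilon=d_{C^0}(f,g).
\]
\end{maintheorem}

For maps that are not regular we bring back the recurrence time of \cite{A}. Fix $0<\delta<1$ and $\varepsilon_0>0$. Let $\dist_\delta(x,\cc_g)$ equal $\dist(x,\cc_g)$ if this is less than $\delta$, and $1$ otherwise. We agree that $\dist(x,\emptyset)=1$. Let $\mathcal R_g(x)$ be the least $N\ge1$ such that
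\[
-\sum_{j=0}^{n-1}\log\dist_\delta(g^j(x),\cc_g)\le\varepsilon_0 n\quad\text{for all }n\ge N,
\]
and put $\Gamma^g_t=\{\ce_g>t\}\cup\{\mathcal R_g>t\}$.

\begin{maintheorem}\label{t.C}
Suppose that there are $B,\beta>0$, with $\beta\varepsilon_0<\lambda$, such that every $g\in\cf$ satisfies $\|Dg(x)^{-1}\|\le B\dist(x,\cc_g)^{-\beta}$ on $M\setminus\cc_g$ and $m(\Gamma_n^g)\to0$. Then the conclusion of Theorem~\ref{t.B} holds at every $f\in\cf$, regular or not, with the sets $\Gamma_t$ in place of $\{\ce>t\}$. In particular, if $\sup_{g\in\cf}m(\Gamma^g_n)\to0$, then every $f\in\cf$ with a unique acip is statistically stable.
\end{maintheorem}

The constants of a uniform family in \cite{A} are chosen so that $\beta\varepsilon_0<\lambda/2$; see \cite[Proposition 3.5 and Remark 3.6]{A}. Hence Theorem~\ref{t.C} contains \cite[Theorem A]{A}. If $f$ has a unique acip and the tails in Theorem~\ref{t.B} or~\ref{t.C} are uniformly $O(n^{-\gamma})$, for any $\gamma>0$, we obtain
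\begin{equation}\label{e.log}
\|\rho_g-\rho_f\|_1\le C\,|\log d_{C^0}(f,g)|^{-\gamma}.
\end{equation}
Exponential tails give H\"older continuity.

The last theorem shows that the threshold in (r$_2$) is sharp, including at the endpoint, that \eqref{e.log} is optimal, and that \eqref{e.tight} is not automatic.

\begin{maintheorem}\label{t.D}
For each item below and each $d\ge1$, there are $\lambda>0$ and $\lambda$-expanding $C^\infty$ maps $f$ and $f_k\ne f$ of the torus $\mathbb T^d$, each with a unique acip, that have the stated properties.
\begin{enumerate}
\item Given $2\le r<\infty$: $f_k\to f$ in $C^r$, $\lambda=R(f)/r$ and $\sup_km\{\ce_{f_k}>n\}\to0$, but $\mu_{f_k}\not\to\mu_f$ in the weak* topology.
\item Given $\gamma>0$: $f_k\to f$ in $C^\infty$, all the maps satisfy $m\{\ce>n\}\le Cn^{-\gamma}$ with the same $C$, and $\|\rho_{f_k}-\rho_f\|_1\ge c\,|\log d_{C^s}(f_k,f)|^{-\gamma}$ for each finite $s\ge0$ and all large $k$.
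\item $f_k\to f$ in $C^\infty$, but $\mu_{f_k}\not\to\mu_f$ in the weak* topology.
\end{enumerate}
\end{maintheorem}

The proofs of Theorems~\ref{t.A}--\ref{t.C} use neither hyperbolic pre-balls nor induced Markov maps. Section~\ref{s.red} reduces the stability statements to one estimate. Section~\ref{s.dist} replaces bounded distortion by an integral bound, and derives a weighted Lasota--Yorke inequality. Section~\ref{s.rec} transfers tail estimates from $m$ to the invariant measures with no loss in the rate. Section~\ref{s.cont} completes the proofs, and Section~\ref{s.ex} contains the examples.

\section{Reduction to a single estimate}\label{s.red}

For $u\in W^{1,1}(M)$ put $V(u)=\int|\nabla u|\,dm$. We use three standard facts.
\begin{enumerate}
\item[(v$_1$)] Bounded subsets of $W^{1,1}$ are relatively compact in $L^1$, and so uniformly integrable.
\item[(v$_2$)] $V(\min\{u,H\})+V((u-H)^+)=V(u)$ for every $H\in\mathbb R$.
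\item[(v$_3$)] For $u\in W^{1,1}$ and $0<t\le1$ there is a function $\zeta$ with $|\zeta|\le1$, $\operatorname{Lip}\zeta\le C/t$ and $\int\zeta u\,dm\ge\|u\|_1-CtV(u)$. Here $C$ depends only on $M$.
\end{enumerate}
For (v$_3$), apply the heat semigroup at time $t^2$ to the sign of $u$. We write $J_g=|\det Dg|$.

\begin{definition}
A number $q>0$ is \emph{admissible} for a set $\cu$ of $C^2$ maps if for every $\kappa>0$ there is $C>0$ such that, for all $g\in\cu$ and $u\in W^{1,1}$,
\begin{equation}\label{e.hardy}
\int_{M\setminus\cc_g}|u|\,e^{-q\phi_g}\big(|\nabla\phi_g|+|\nabla\log J_g|\big)\,dm\le\kappa V(u)+C\|u\|_1 .
\end{equation}
\end{definition}

\begin{proposition}\label{p.adm}
Let $2\le r<\infty$. Every $C^r$ map $f$ has a $C^r$ neighborhood for which all $q>1/(r-1)$ are admissible. Under {\rm(r$_3$)}, it has one for which all $q>0$ are admissible.
\end{proposition}

Fix a set $\cu$ of maps that is bounded in $C^2$, an admissible $q$, and numbers $K\in\mathbb R$ and $\lambda_0>0$. For $g\in\cu$ and $t>0$ define
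\[
\psi_g=\phi_g+q(\phi_g-K)^+,\quad
T^g_t=\{S_n\psi_g>-\lambda_0n\text{ for some }n\ge t\},\quad
\tau_g(t)=m(T^g_t).
\]
Let $\cu_0$ be the set of $g\in\cu$ for which $\tau_g(t)\to0$ as $t\to\infty$.

\begin{theorem}\label{t.main}
Each $g\in\cu_0$ has a finite nonzero number of ergodic acips, and $\cd_g$ is the convex hull of their densities. For each $f\in\cu_0$ there are $C,c>0$ such that, if $g\in\cu_0$, $\rho\in\cd_g$ and $\epsilon=d_{C^0}(f,g)\in(0,1)$, then
\[
\dist_{L^1}(\rho,\cd_f)\le C\big(\epsilon^c+\tau_f(c|\log\epsilon|)+\tau_g(c|\log\epsilon|)\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.B}]
Case (r$_1$) reduces to (r$_2$) on taking a large finite $r$. In cases (r$_2$) and (r$_3$), Proposition~\ref{p.adm} allows us to choose $R'>R(f)$ and $q$, admissible for a neighborhood $\cu$ of $f$, with
\[
\lambda_0:=(1+q)\lambda-qR'>0 .
\]
Indeed, this expression equals $(r\lambda-R')/(r-1)$ at $q=1/(r-1)$, and equals $\lambda$ at $q=0$. Shrink $\cu$ so that it is bounded in $C^2$ and $\phi_g\ge-R'$ for $g\in\cu$. With $K=-R'$ we have $\psi_g=(1+q)\phi_g+qR'$. Therefore $T_t^g\subset\{\ce_g>t\}$, and Theorem~\ref{t.main} applies.
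\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t.A}]
By Theorem~\ref{t.B} and \eqref{e.tight}, $\sup_{\rho\in\cd_g}\|\rho-\rho_f\|_1\to0$ as $g\to f$. The densities of two distinct ergodic acips are at distance $2$. So $\cd_g$ is a single point for $g$ close to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Take $q>1$ with $\lambda_0:=\lambda-q\beta\varepsilon_0>0$. By Proposition~\ref{p.adm} with $r=2$, it is admissible near $f$. For $K=\log B-\beta\log\delta$ we have $(\phi_g-K)^+\le-\beta\log\dist_\delta(\cdot,\cc_g)$. Hence $T^g_t\subset\Gamma^g_t$, and Theorem~\ref{t.main} applies. Stability follows as in the previous proof.
\end{proof}

\section{Distortion near the critical set}\label{s.dist}

\subsection{An integral bound}
The next lemma uses Taylor approximation in the manner of Yomdin \cite{Yom}. Its scalar case is closely related to the absolute continuity of roots of smooth functions \cite{CJS,GG}, and the exponent $1/(r-1)$ also appears in the reparametrization lemmas of \cite{B2,D}. Estimating the variation along coordinate lines, as we do afterwards, is a device used for piecewise expanding maps in \cite{L}.

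Let $k\ge1$ and $\Lambda\ge1$. Let $A$ be a $C^k$ function from an interval $I$ to the $d\times d$ matrices, whose derivatives of orders $0,\dots,k$ have norm at most $\Lambda$. Let $\varsigma$ be its least singular value. Almost everywhere on $\{\varsigma>0\}$,
\begin{equation}\label{e.G}
G:=|(\log\varsigma)'|+|(\log|\det A|)'|\le(d+1)\Lambda/\varsigma .
\end{equation}
For integers $j\ge0$ put $E_j=\{e^{-j-1}<\varsigma\le e^{-j}\}$ and $\ell_j=\big(e^{-j}/(10\Lambda)\big)^{1/k}$.

\begin{lemma}\label{l.line}
If $|I|\le\ell_j$, then $\int_{E_j}G\le C(1+j)$, where $C=C(d,k,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $E_j\neq\emptyset$. Write $A=P+Q$, where $P$ is the Taylor polynomial of degree $k-1$ at a point of $I$. Then $\|Q\|\le e^{-j}/10$ and $\int_I\|Q'\|\le e^{-j}/10$. On $E_j$ it follows that
\[
\|P^{-1}\|\le4e^j\qquad\text{and}\qquad(4e^j)^{-d}\le|\det P|\le(\Lambda+1)^d .
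\]
The entries of $P^{-1}$ and the function $\det P$ are rational functions of degree at most $dk$. Each is constant or takes every value at most $dk$ times. The change of variables formula therefore gives
\[
\int_{E_j}\|(P^{-1})'\|\le Ce^j,\qquad\int_{E_j}|(\log|\det P|)'|\le C(1+j).
\]
Let $Z=\mathrm{Id}+P^{-1}Q$, so that $A=PZ$. We have $\|Z-\mathrm{Id}\|\le2/5$ on $E_j$, and $\int_{E_j}\|Z'\|\le C$ by the bounds above. From $A^{-1}=Z^{-1}P^{-1}$ and $\det A=\det P\det Z$ we get
\[
\int_{E_j}\|(A^{-1})'\|\le Ce^j,\qquad\int_{E_j}|(\log|\det A|)'|\le C(1+j).
\]
Finally $|(\log\varsigma)'|\le\varsigma\|(A^{-1})'\|$, because $\varsigma=\|A^{-1}\|^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.adm}]
Put $k=r-1$. It suffices to prove \eqref{e.hardy} with the integral restricted to a small coordinate cube around an arbitrary point $z$, since finitely many cubes cover $M$ and $\kappa$ is arbitrary. Choose smooth orthonormal frames near $z$ and near $f(z)$. For $g$ close to $f$ they represent $Dg$, on the cube, by a matrix function $A$ with uniformly bounded $C^k$ norm. We have $\varsigma=e^{-\phi_g}$ and $|\det A|=J_g$.

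Let $I$ be a segment of length $t\le1$ in the cube, parallel to the $i$-th axis. Suppose that $E_j\subset I$ is covered by $N_j$ intervals of length $\ell_j$. By \eqref{e.G} and Lemma~\ref{l.line},
\begin{equation}\label{e.mod}
\int_{I\cap\{\varsigma>0\}}\varsigma^qG\le Ct+C\sum_{j\ge0}e^{-qj}\min\{e^jt,\ (1+j)N_j\}.
\end{equation}
We can always take $N_j\le Ce^{j/k}$. If $q>1/k$, dominated convergence shows that the right side of \eqref{e.mod} is bounded by some $w(t)$, independent of $g$ and $I$, which tends to $0$ with $t$.

Assume now (r$_3$), and let $l\le k$ be the order of vanishing of $\det A$ at $z$, for the map $f$. The lowest order term of its Taylor expansion is a nonzero homogeneous polynomial, so it is nonzero on all vectors of some basis. After a linear change of coordinates, and on a smaller cube, we thus have $|\partial_i^l\det A|\ge c>0$ for all $i$ and all $g$ close to $f$. If $l=0$, then $E_j$ is empty for large $j$. If $l\ge1$, then $E_j$ lies in $I\cap\{|\det A|\le\Lambda^{d-1}e^{-j}\}$. This set has boundedly many components, by Rolle's theorem. Each has length at most $Ce^{-j/l}\le Ce^{-j/k}$, as one sees by taking an $l$-th finite difference. So $N_j\le C$, and the function $w$ exists for every $q>0$.

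On almost every line we have $\sup_I|u|\le\int_I|\partial_iu|+t^{-1}\int_I|u|$, and hence
\[
\int_{I\cap\{\varsigma>0\}}|u|\,\varsigma^qG\le w(t)\Big(\int_I|\partial_iu|+t^{-1}\int_I|u|\Big).
\]
Divide each line into segments of length $t$ and sum over them. Then integrate over the other coordinates and sum over $i$. For small $t$ this gives \eqref{e.hardy}.
\end{proof}

\subsection{A weighted Lasota--Yorke inequality}
Until the end of Section~\ref{s.rec} we work with one map $f\in\cu_0$ and drop it from the notation. All constants there depend only on $\cu$, $q$, $K$ and $\lambda_0$. Fix $R_0\ge\lambda_0$ such that $\psi_g\ge\phi_g\ge-R_0$ for all $g\in\cu$, and set
\[
\eta=\frac{\lambda_0}{40},\qquad\theta=\frac{\lambda_0}{20R_0}.
\]
Since $\cc\subset T_t$ for all $t$, we have $m(\cc)=0$. So the transfer operator
\[
Lu(y)=\sum_{x\in f^{-1}(y)\setminus\cc}\frac{u(x)}{J(x)}
\]
is a positive contraction of $L^1(m)$ that preserves integrals. We put $\cm_n=\frac1n\sum_{j=1}^nL^j$.

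For $a\in\eta\mathbb Z$ let $\chi_a=(1-|\psi+3\eta-a|/\eta)^+$. These functions are Lipschitz, have compact support in $M\setminus\cc$, and add up to $1$ on $M\setminus\cc$. Moreover,
\begin{equation}\label{e.supp}
\psi+2\eta\le a\le\psi+4\eta\quad\text{on the support of }\chi_a .
\end{equation}

\begin{lemma}\label{l.LY}
There is $C_0>0$ such that, for all $u\in W^{1,1}$,
\[
\sum_ae^{-a}\,V\big(L(\chi_au)\big)\le e^{-\eta}V(u)+C_0\|u\|_1 .
\]
\end{lemma}

\begin{proof}
The map $f$ is a local diffeomorphism near the support of $\chi_a$, so $L(\chi_au)\in W^{1,1}$. Differentiating along inverse branches and changing variables, we get
\[
V(L(\chi_au))\le\int e^{\phi}\big(\chi_a|\nabla u|+|u||\nabla\chi_a|+|u|\chi_a|\nabla\log J|\big)\,dm .
\]
By \eqref{e.supp}, $e^{\phi-a}\le e^{-2\eta}\min\{1,e^{qK}e^{-q\phi}\}$ on the support of $\chi_a$. Also $\sum_a|\nabla\chi_a|\le2(1+q)|\nabla\phi|/\eta$ almost everywhere. So the sum in the statement is at most $e^{-2\eta}V(u)$ plus a constant times the left side of \eqref{e.hardy}. It remains to take $\kappa$ small.
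\end{proof}

\section{Record times and metric estimates}\label{s.rec}

\subsection{The splitting algorithm}
We iterate a density, splitting it at each step according to the value of $\psi$ and to the height of the density. It is convenient to describe this as a random process.

Let $u_0\in W^{1,1}$ be a probability density. Choose $x_0$ with law $u_0m$, and put $x_n=f^n(x_0)$. We define random labels $(a_n,b_n)\in\eta\mathbb Z\times\{0,1\}$ by induction. Let $\cg_n$ be the $\sigma$-algebra generated by the labels of index less than $n$, and let $u_n$ be the conditional density of $x_n$ given $\cg_n$. Write
\[
u_n^0=\min\{u_n,H\},\qquad u_n^1=(u_n-H)^+,
\]
where $H$ is a constant that will be fixed in Lemma~\ref{l.LD}. Given $x_0$ and $\cg_n$, choose $(a_n,b_n)=(a,b)$ with probability $\chi_a(x_n)u_n^b(x_n)/u_n(x_n)$. Given only $\cg_n$, this label has probability $\int\chi_au_n^b\,dm$. When it occurs,
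\[
u_{n+1}=\frac{L(\chi_au_n^b)}{\int\chi_au_n^b\,dm}\in W^{1,1}.
\]
Define
\[
W_n=\sum_{j<n}a_j,\qquad W_n^*=\min_{0\le j\le n}W_j,\qquad s_n=W_n-W_n^*,\qquad\xi_n=e^{-s_n}V(u_n).
\]
We call $n$ a \emph{record} if $s_n=0$. Records are the times given by Pliss's lemma, and they replace the hyperbolic times of \cite{ABV}. The factor $e^{-s_n}$ is analogous to the weights on the tower of \cite{BV}.

We have $s_{n+1}=\max\{0,s_n+a_n\}$ and $a_n\ge-R_0$. The sequence $W^*$ drops only at records, and by at most $R_0$ each time. Thus
\begin{equation}\label{e.pliss}
\#\{\text{records in }(i,k]\}\ge(W_i^*-W_k^*)/R_0 .
\end{equation}
Also, by \eqref{e.supp},
\begin{equation}\label{e.W}
S_n\psi(x_j)\le W_{j+n}-W_j\le S_n\psi(x_j)+\lambda_0n/10 .
\end{equation}

\subsection{Estimates on the variation}
Since $s_{n+1}\ge s_n+a_n$, Lemma~\ref{l.LY} and (v$_2$) give
\begin{equation}\label{e.drift}
\EE(\xi_{n+1}\mid\cg_n)\le e^{-s_n}\sum_{a,b}e^{-a}V(L(\chi_au_n^b))\le e^{-\eta}\xi_n+C_0 .
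\end{equation}
Hence $\EE\xi_n\le e^{-\eta n}V(u_0)+C_1$, where $C_1=C_0/(1-e^{-\eta})$. Neither $C_0$ nor $C_1$ depends on $H$. For $t\ge0$, the measure $\PP(x_n\in\cdot\,,\ s_n\le t)$ has density $h_{n,t}=\EE(u_n\one_{\{s_n\le t\}})$, and
\begin{equation}\label{e.h}
0\le h_{n,t}\le L^nu_0,\qquad V(h_{n,t})\le e^t\big(e^{-\eta n}V(u_0)+C_1\big).
\end{equation}

We call a Borel set $X$ \emph{invariant} if $f^{-1}(X)=X$. Let
\[
G_N=\{S_N\psi\le-\lambda_0N/5\}.
\]

\begin{lemma}\label{l.reg}
For $0\le u\in W^{1,1}$ and $N\ge1$ there is $h\in W^{1,1}$ such that $0\le h\le\cm_Nu$,
\[
V(h)\le e^{-\eta\theta N}V(u)+C_1\|u\|_1,\qquad\text{and}\qquad\int_Xh\,dm\ge\theta\int_{X\cap G_N}u\,dm
\]
for every invariant set $X$.
\end{lemma}

\begin{proof}
We may assume that $u=u_0$ is a probability density. Take $h=\frac1N\sum_{\theta N<n\le N}h_{n,0}$. The first two properties follow from \eqref{e.h}. If $x_0\in G_N$, then $W_N^*\le-\lambda_0N/10$ by \eqref{e.W}. By \eqref{e.pliss} there are at least $2\theta N$ records in $(0,N]$, and so at least $\theta N$ in $(\theta N,N]$. This gives the last property, since $x_n\in X$ if and only if $x_0\in X$.
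\end{proof}

An integer interval $(i,i+\ell]$ is \emph{bad} if it contains at least $2\theta\ell$ records $n$ with $b_n=1$.

\begin{lemma}\label{l.LD}
There are $H>0$ and $0<c_0<1$ such that, for all $u_0$, $i\ge0$ and $\ell\ge1$,
\[
\PP\big((i,i+\ell]\text{ is bad}\big)\le(2+\EE\xi_{i+1})\,e^{-2c_0\ell}.
\]
\end{lemma}

\begin{proof}
Let $\Xi=\max\{1,4C_0/(\eta\theta)\}$. Choose $H_0$ so that $e^{-\eta}\xi+C_0+\Xi\le e^{-\eta/2}(\xi+\Xi)$ for all $\xi>H_0$. By \eqref{e.drift}, the process
\[
(\xi_n+\Xi)\exp\sum_{j=i+1}^{n-1}\Big(\frac\eta2\one_{\{\xi_j>H_0\}}-\frac{\eta\theta}4\Big),\qquad n\ge i+1,
\]
is a supermartingale. By Markov's inequality, the probability that $\xi_n>H_0$ for at least $\theta\ell$ times $n\in(i,i+\ell]$ is at most $(1+\EE\xi_{i+1})e^{-\eta\theta\ell/4}$.

By (v$_1$), we may choose $H$ so that $\int(u-H)^+dm\le\theta/4$ for all probability densities $u$ with $V(u)\le H_0$. The event $\{V(u_n)\le H_0,\ b_n=1\}$ belongs to $\cg_{n+1}$ and has probability at most $\theta/4$ given $\cg_n$. If $Z$ counts its occurrences in $(i,i+\ell]$, then $\EE e^Z\le e^{\theta\ell/2}$. So $\PP(Z\ge\theta\ell)\le e^{-\theta\ell/2}$.

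At a record we have $\xi_n=V(u_n)$. Thus every record with $b_n=1$ is of one of these two types.
\end{proof}

\subsection{Tail estimates}
Put
\[
\omega_f(N)=\tau_f(\theta N)+e^{-c_0N}.
\]
The next result is the reason why no summability is needed. It is a reverse maximal inequality in the spirit of Ornstein \cite{O}, and the proof uses Riesz's rising sun decomposition.

\begin{proposition}\label{p.tail}
There is $C>0$ with the following property. Let $u$ be a probability density, and let $N\ge1/\theta$ and $N'\ge N/\theta$ be integers. Then, for all sufficiently large $n$:
\begin{enumerate}
\item there is $h\in W^{1,1}$ with $\|\cm_nu-h\|_1\le C\omega_f(N)$ and $V(h)\le Ce^{R_0N}$;
\item the integral of $\cm_nu$ over $\{S_{N'}\psi>-2\lambda_0N'/5\}$ is at most $C\omega_f(N)$.
\end{enumerate}
In particular, both statements hold with any $\rho\in\cd_f$ in place of $\cm_nu$.
\end{proposition}

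\begin{proof}
After changing $u$ by at most $\omega_f(N)$ in $L^1$, we may assume that $u=u_0\in W^{1,1}$. Put $Y_n=W_n^*+\lambda_0n/2$, and note that $Y_n\ge-R_0n$. Since $\tau(t)\to0$, \eqref{e.W} gives an almost surely finite random integer $k_0$ such that
\begin{equation}\label{e.Y}
Y_k\le-2\lambda_0k/5\quad\text{for all }k\ge k_0 .
\end{equation}
Call a time $j\ge0$ \emph{free} if $Y_k\le Y_j$ for all $k>j$. By \eqref{e.Y} there are infinitely many free times. A \emph{gap} is an interval $(i,k)$ between consecutive free times, and its length is $k-i$. For a gap,
\begin{equation}\label{e.gap}
Y_j<Y_k\le Y_i\quad\text{whenever }i<j<k .
\end{equation}
Indeed, $\max_{n>j}Y_n$ exceeds $Y_j$ and is attained at a free time. That time is at least $k$, so the maximum equals $Y_k$.

Let $U$ be the union of the gaps of length at least $N$, together with the times preceding the first free time. We claim that
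\begin{equation}\label{e.U}
\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\PP(j\in U)\le C\omega_f(N).
\end{equation}

Call $j$ \emph{marked} if $b_j=0$ and $x_j\in T_{\theta N}$. Since $u_j^0\le H$,
\[
\PP(j\text{ is marked})=\EE\int_{T_{\theta N}}u_j^0\,dm\le H\tau(\theta N).
\]
Let $(i,k)$ be a gap of length $\ell\ge N$. From $Y_k\le Y_i$ and \eqref{e.pliss}, there are at least $10\theta\ell$ records in $(i,k]$. For a record $j\in(i,k)$, \eqref{e.gap} gives
\[
W_k-W_j\ge W_k^*-W_j^*>-\lambda_0(k-j)/2 .
\]
By \eqref{e.W} we get $S_{k-j}\psi(x_j)>-\lambda_0(k-j)$, so $x_j\in T_{k-j}$. At most $\theta\ell+1\le2\theta\ell$ of the records have $k-j<\theta\ell$. Therefore $(i,k]$ is bad or contains at least $\theta\ell$ marked times.

If the gap meets $[1,n]$ and $k_0\le n$, then $Y_k>-R_0n$ by \eqref{e.gap}, and so $k\le n/\theta$ by \eqref{e.Y}. Both $k_0$ and the first free time are almost surely finite. Consequently
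\[
\sum_{j=1}^n\PP(j\in U)\le o(n)+\frac1\theta\sum_{1\le j\le n/\theta}\PP(j\text{ is marked})+\sum_{i<n}\sum_{\ell\ge N}\ell\,\PP\big((i,i+\ell]\text{ is bad}\big).
\]
Now \eqref{e.U} follows from Lemma~\ref{l.LD}, since $\limsup_i\EE\xi_i\le C_1$.

Suppose that $j\notin U$. Then there is a free time $k\in[j,j+N)$. Since $Y_{k+1}\le Y_k$, the sequence $W^*$ drops at $k+1$, and so $s_{k+1}=0$. The sequence $s$ decreases by at most $R_0$ per step, whence $s_j\le R_0N$. By \eqref{e.h} and \eqref{e.U}, item (1) holds with $h=\frac1n\sum_{j=1}^nh_{j,R_0N}$.

We also have $Y_{j+N'}\le Y_k\le Y_j+\lambda_0N/2$. If in addition $j+N'\notin U$, then
\[
S_{N'}\psi(x_j)\le s_{j+N'}+W^*_{j+N'}-W_j^*\le R_0N+\frac{\lambda_0N}2-\frac{\lambda_0N'}2\le-\frac{2\lambda_0N'}5 .
\]
So item (2) follows from \eqref{e.U} as well.
\end{proof}

\section{Continuity of the densities}\label{s.cont}

\subsection{Ergodic components}
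The following lemma contains the first assertion of Theorem~\ref{t.main}.

\begin{lemma}\label{l.erg}
Let $f\in\cu_0$. There is a partition of $M$ into invariant sets $X_1,\dots,X_l$, each carrying exactly one acip. These measures are ergodic. If $\rho_1,\dots,\rho_l$ are their densities, then for every $u\in L^1$,
\[
\cm_nu\longrightarrow\Pi u:=\sum_{i=1}^l\Big(\int_{X_i}u\,dm\Big)\rho_i\quad\text{in }L^1 .
\]
The convergence is uniform on compact subsets of $L^1$.
\end{lemma}

\begin{proof}
Since $\omega_f(N)\to0$, Proposition~\ref{p.tail}(1) and (v$_1$) show that $(\cm_nu)_n$ is totally bounded. By the mean ergodic theorem for contractions of a Banach space \cite[Section 2.1]{K}, it converges to a fixed point of $L$. The convergence is uniform on compact sets because $\|\cm_n\|\le1$.

Let $X$ be invariant, with $m(X)>0$. Take a smooth probability density $u$ with $\int_Xu\,dm>1/2$. We have $m(M\setminus G_N)\le\tau_f(N)\to0$. So, for large $N$, Lemma~\ref{l.reg} gives $h\ge0$ with $\|h\|_1\le1$, $V(h)\le C_1+1$ and $\int_Xh\,dm\ge\theta/2$. By (v$_1$), $m(X)$ is bounded below by a positive constant independent of $X$.

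Thus $M$ splits into finitely many invariant sets $X_i$ of positive measure whose invariant subsets are trivial modulo $m$. Every acip carried by $X_i$ is ergodic. There is at most one, since the average of two distinct ones would not be ergodic. If $u$ is a probability density vanishing outside $X_i$, then $\lim\cm_nu$ is the density of such a measure. The formula for the limit follows by linearity.
\end{proof}

\subsection{The modulus of continuity}
We now prove the estimate of Theorem~\ref{t.main}. The difference of two invariant densities is almost fixed by an average of iterates of $L$. On the other hand, an argument of Doeblin type shows that this average contracts it, unless it is already small.

The symbols $L$, $\cm_n$, $\Pi$, $X_i$ and $G_N$ refer to $f$. Constants may now depend on $f$, but not on $g$ or $\rho$. Let $\Lambda\ge2$ be a Lipschitz constant for the maps in $\cu$. Fix an integer $C_2\ge\max\{1/\theta,(R_0+1)/(\eta\theta)\}$, and put
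\[
N=\lfloor|\log\epsilon|/C_3\rfloor,\qquad N'=C_2N,
\]
where $C_3=2C_2(\log\Lambda+R_0+2)$. Then
\begin{equation}\label{e.small}
\Lambda^{N'}\sqrt\epsilon\le e^{-(R_0+2)N'} .
\end{equation}
We may assume that $\epsilon$ is small, and so that $N$ is large. Let
\[
\omega=\omega_f(N)+\omega_g(N)\ge e^{-N},\qquad v=\rho-\Pi\rho,\qquad D=\|v\|_1 .
\]
Since $\Pi\rho\in\cd_f$, it is enough to show that $D\le C\omega$.

\medskip\noindent\emph{Step 1: regularization.}
Apply Proposition~\ref{p.tail}(1) to $(g,\rho)$ and to $(f,\Pi\rho)$. We obtain $\tilde v\in W^{1,1}$ with
\begin{equation}\label{e.vt}
\|v-\tilde v\|_1\le C\omega,\qquad V(\tilde v)\le Ce^{R_0N}.
\end{equation}

Suppose that $S_{N'}\psi_g(x)\le-2\lambda_0N'/5$. Then $\phi_g(g^j(x))\le R_0N'$ for all $j<N'$. We have $\dist(f^j(x),g^j(x))\le\Lambda^j\epsilon$. Also $d_{C^1}(f,g)\le C\sqrt\epsilon$, by interpolation with the $C^2$ bound. Hence, by \eqref{e.small},
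\[
\big|e^{-\phi_f(f^j(x))}-e^{-\phi_g(g^j(x))}\big|\le C\Lambda^{N'}\sqrt\epsilon\le Ce^{-2N'}e^{-\phi_g(g^j(x))}.
\]
For large $N$ this gives $|\psi_f(f^j(x))-\psi_g(g^j(x))|\le\lambda_0/5$ for all $j<N'$, so $x\in G_{N'}$. Proposition~\ref{p.tail}(2), applied to both maps, now yields
\begin{equation}\label{e.good}
\int_{M\setminus G_{N'}}|v|\,dm\le\int_{M\setminus G_{N'}}(\rho+\Pi\rho)\,dm\le C\omega .
\end{equation}

\medskip\noindent\emph{Step 2: contraction.}
The integral of $v$ over each $X_i$ is zero. So there is $i$ such that both $v^+$ and $v^-$ have integral at least $D/(2l)$ over $X_i$. We may assume that $D/\omega$ exceeds a large constant, since otherwise we are done. Then \eqref{e.vt} and \eqref{e.good} give
\[
\|\tilde v\|_1\le2D,\qquad\int_{X_i\cap G_{N'}}\tilde v^\pm\,dm\ge\frac D{4l}.
\]
Put $\kappa=\theta/(4l)$. By Lemma~\ref{l.reg} and the choice of $C_2$, there are $0\le h^\pm\le\cm_{N'}\tilde v^\pm$ with
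\[
V(h^\pm)\le Ce^{-N}+2C_1D\le CD,\qquad\Pi h^\pm\ge\kappa D\rho_i .
\]
By (v$_1$), the functions $h^\pm/D$ lie in a fixed compact subset of $L^1$. Lemma~\ref{l.erg} then provides an integer $p$, independent of $g$ and $\rho$, such that $\|\cm_ph^\pm-\Pi h^\pm\|_1\le\kappa D/4$. For $Q=\cm_p\cm_{N'}$ we obtain
\[
\int\min\{Q\tilde v^+,Q\tilde v^-\}\,dm\ge\int\min\{\cm_ph^+,\cm_ph^-\}\,dm\ge\frac{\kappa D}2 .
\]
Thus $\|Q\tilde v\|_1\le\|\tilde v\|_1-\kappa D$, and by \eqref{e.vt},
\begin{equation}\label{e.contr}
\|Qv\|_1\le(1-\kappa)D+C\omega .
\end{equation}

\medskip\noindent\emph{Step 3: almost invariance.}
Apply (v$_3$) to $\tilde v$, with $t=e^{-(R_0+1)N}$. By \eqref{e.vt}, the resulting function $\zeta$ satisfies $\int\zeta v\,dm\ge D-C\omega$. Since $\rho$ is invariant under $g$, for $n\le N'+p$ we have
\[
\Big|\int\zeta\,(L^n\rho-\rho)\,dm\Big|=\Big|\int(\zeta\circ f^n-\zeta\circ g^n)\rho\,dm\Big|\le Ct^{-1}\Lambda^{N'+p}\epsilon\le Ce^{-N},
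\]
by \eqref{e.small}. The operator $Q$ is a convex combination of these $L^n$, and $Qv-v=Q\rho-\rho$. Therefore
\[
\|Qv\|_1\ge\int\zeta\,Qv\,dm\ge D-C\omega .
\]
Comparing with \eqref{e.contr}, we get $\kappa D\le C\omega$. This proves Theorem~\ref{t.main}. \qed

\subsection{Necessity of tightness}
It remains to prove the converse in Theorem~\ref{t.A}. We first show that uniform integrability of the densities controls the contribution of the critical set.

\begin{lemma}\label{l.UI}
Let $g$ be a $C^1$ map with $m(\cc_g)=0$ and $J_g\le e^{\Lambda_1}$, where $\Lambda_1>0$. If $\mu=\rho m$ is an acip of $g$, then for all $t>0$,
\[
\int(-\log J_g-2t)^+d\mu\le\Lambda_1\,\mu\{\rho>e^t\}+e^{-t}.
\]
\end{lemma}

\begin{proof}
Invariance gives $\log\rho\circ g\ge\log\rho-\log J_g$ almost everywhere. So $w=(\log\rho-t)^+$ satisfies, $\mu$-almost everywhere,
\[
w\circ g-w\ge-\Lambda_1\one_{\{\rho>e^t\}}\quad\text{and}\quad w\circ g-w\ge-\log J_g-2t-(-t-\log\rho)^+ .
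\]
The positive and negative parts of $w\circ g-w$ have the same $\mu$-integral. Indeed, this holds for $\min\{w,n\}$ by invariance, and passes to the limit by monotone convergence. It remains to note that $\rho\,(-t-\log\rho)^+\le e^{-t}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t.A}]
Assume that $f$ is statistically stable, and let $g_k\to f$ in $\cf$. We write $\phi_k,\mu_k,\rho_k$ for the objects attached to $g_k$. Given $\kappa>0$, it suffices to find $n_1$ such that $m\{\ce_{g_k}>n_1\}\le3\kappa$ for all large $k$.

By Birkhoff's theorem, $\int\phi_f\,d\mu_f=-\lambda-3\alpha$ for some $\alpha>0$. The densities $\rho_k$ converge in $L^1$, and $\phi_k\le-\log J_{g_k}+C$. So Lemma~\ref{l.UI} gives $t$ such that $\int(\phi_k-t)^+d\mu_k<\alpha\kappa/2$ for large $k$. The continuous functions $\bar\phi_k=\min\{\phi_k,t\}$ converge uniformly to $\min\{\phi_f,t\}$. By the ergodic theorem for $\mu_f$, there is $p$ such that
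\[
\varphi_k=(\phi_k-t)^++\Big(\frac1pS_p\bar\phi_k+\lambda+3\alpha\Big)^+
\]
satisfies $\int\varphi_k\,d\mu_k<\alpha\kappa$ for large $k$. By the maximal ergodic inequality, the set $Z_k=\{\sup_n\frac1nS_n\varphi_k>\alpha\}$ has $\mu_k(Z_k)<\kappa$. The sums $S_n\bar\phi_k$ and $S_n(\frac1pS_p\bar\phi_k)$ differ by at most $2p\sup|\bar\phi_k|$. Hence there is $C'$, independent of $k$ and $n$, with
\begin{equation}\label{e.Z}
S_n\phi_k\le-(\lambda+2\alpha)n+C'\quad\text{on }M\setminus Z_k .
\end{equation}

We now pass from $\mu_k$ to $m$. The transfer operators of $g_k$ converge strongly in $L^1$ to that of $f$. This is clear on continuous functions supported in small balls away from $\cc_f$, and these span a dense subspace. By Lemma~\ref{l.erg}, there is therefore $p'$ such that
\[
\Big\|\frac1{p'}\sum_{j=1}^{p'}L_{g_k}^j1-\rho_k\Big\|_1<\kappa
\]
for large $k$. So $m(g_k^{-j}Z_k)<2\kappa$ for some $j=j(k)\le p'$. Since $m(\cc_f)=0$, there is also $C''$ such that $\max_{j\le p'}S_j\phi_k\le C''$ outside a set of measure $\kappa$, for large $k$. By \eqref{e.Z}, outside a set of measure $3\kappa$ we have
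\[
S_n\phi_k\le C'+C''-(\lambda+2\alpha)(n-p')\quad\text{for all }n>p' .
\]
The right side is at most $-\lambda n$ for all $n$ beyond some $n_1$ independent of $k$.
\end{proof}

\section{Examples}\label{s.ex}

We prove Theorem~\ref{t.D} on the circle $\mathbb R/\mathbb Z$. The maps will have $\max|f'|=4$ and an ergodic acip equivalent to $m$. Taking their products with $z\mapsto4z$ on $\mathbb T^{d-1}$, which is mixing, preserves ergodicity and the function $\phi$. This gives the examples in every dimension. The use of many small folds over a repelling fixed point is classical in $C^r$ dynamics; compare \cite{B1}.

\subsection{The unperturbed map}
All our maps equal $x\mapsto4x$ outside $\Delta=[1/4,3/4]$. Let $\langle y\rangle$ be the distance from $y$ to $0$, and let $\iota(y)$ be the least $i\ge0$ with $4^iy\in\Delta$. The set $\{\iota=i\}$ consists of $2^i$ intervals, each mapped onto $\Delta$ by $y\mapsto4^iy$. On it, $\langle y\rangle\ge4^{-i-1}$.

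Fix smooth probability densities $\nu_0,\nu_1\ge1/2$ on $(0,1)$ as follows. The density $\nu_0$ is symmetric about $1/2$, and $\int_0^y\nu_0=\exp(-\sqrt{|\log y|})$ for small $y$. The density $\nu_1$ equals $1/2$ near $0$ and $\nu_0$ near $1$. Both satisfy
\begin{equation}\label{e.nu}
\nu(y)+|(\log\nu)'(y)|\le\frac C{\langle y\rangle},\qquad\int_{\{\iota\ge i\}}\nu\le Ce^{-c\sqrt i}.
\end{equation}
For the last bound, note that $m\{\iota\ge i\}=2^{-i}$ and treat the set $\{\langle y\rangle<2^{-i/2}\}$ separately. Let $\Theta_\nu\colon[0,1]\to[0,1]$ be the inverse of the distribution function of $\nu$. Then $\Theta_{\nu_0}$ is smooth and flat at both endpoints.

A \emph{lap} of depth $n$ and profile $\nu$ is an interval $P\subset\Delta$ on which the map has the form
\[
x\mapsto\pm4^{-n}y,\qquad y=\Theta_\nu(\pi_P(x)),
\]
where $\pi_P\colon P\to[0,1]$ is an affine bijection. Laps will come in adjacent pairs of equal depth and sign, with $\pi_P$ increasing on the first and decreasing on the second. Unless stated otherwise, the sign is $+$ and the profile is $\nu_0$.

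Fix $\gamma>0$ and a large integer $n_0$. Divide $\Delta$ into $4^{n_0}$ equal laps of depth $n_0$. Give the two outermost laps the profile $\nu_1$, and the last pair the sign $-$. The result equals $4x$ near $\partial\Delta$. Next let $I_*$ be the union of the second pair of laps. Divide it into consecutive intervals $I_1,I_2,\dots$, and redefine the map on $I_j$ by two equal laps of depth $n_j$, where
\[
|I_j|=(2^{1+\gamma}-1)\,2^{-(1+\gamma)j}\,4^{-n_0},\qquad n_j=n_0+\lceil1+\gamma\rceil2^j .
\]
This defines $f$. It is $C^\infty$, since $4^{-n_j}|I_j|^{-s}\to0$ for each $s$. Also $\max|f'|=4$, so $R(f)=\log4$.

Let $F=f^\sigma$ be the first return map to $\Delta$. Each of its branches maps onto $\Delta$. On a lap $P$ of depth $n$ and profile $\nu$,
\begin{equation}\label{e.F}
\sigma=n+1+\iota(y),\qquad|F'|=\frac{4^{\iota(y)}}{|P|\,\nu(y)},\qquad|(f^t)'|=4^{t-\sigma}|F'|\quad(1\le t\le\sigma).
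\end{equation}
By \eqref{e.nu}, $|F'|\ge1/(C|P|)\ge e^2$, and each inverse branch $h$ satisfies $|(\log|h'|)'|\le C$. These two constants $C$ are \emph{absolute}, meaning that they depend only on $\nu_0$ and $\nu_1$. Moreover $m\{\sigma>t\}=O(t^{-1-\gamma})$.

We recall the standard properties of expanding maps with full branches and bounded distortion; see \cite{Y}. The constants depend only on the expansion and distortion bounds.
\begin{enumerate}
\item[(g$_1$)] $F^j$ sends normalized Lebesgue measure on any of its branch domains to a measure with density at most $C$. Hence, if $Y\ge0$ is constant on the branch domains of $F$, the sequence $(Y\circ F^j)_j$ is stochastically dominated by an i.i.d.\ sequence with tail $\min\{1,Cm\{Y>t\}\}$.
\item[(g$_2$)] $F$ has an ergodic invariant probability $\mu_F$ with density between $C^{-1}$ and $C$. If $\sigma$ is integrable, the normalization of $\sum_{j\ge0}f^j_*(\mu_F|\{\sigma>j\})$ is an ergodic acip of $f$.
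\end{enumerate}
For all the maps below this acip is equivalent to $m$, because an iterate sends a lap onto the circle. So it is the only acip. Also $\ce\le\iota+\ce\circ f^\iota$ when $\lambda\le\log4$, and $f^\iota$ sends $m$ to normalized Lebesgue measure on $\Delta$. Since $\iota$ has an exponential tail, it is enough to estimate expansion times on $\Delta$.

\subsection{Optimality of the modulus}
We prove item (2). Fix a large integer $b$, and define $f_k$ by changing the depth on $I_k$ from $n_k$ to $bn_k$. For each $s$ we have $d_{C^s}(f_k,f)\le2^{-n_k}$ when $k$ is large. The bounds on expansion and distortion, and the bound $m\{\sigma>t\}=O(t^{-1-\gamma})$, hold uniformly for $f$ and the $f_k$.

Let $g$ be any of these maps, and put $\Sigma_j=\sum_{i<j}\sigma\circ F^i$. By \eqref{e.F},
\begin{equation}\label{e.der}
\log|(g^t)'|\ge2(j+1)-(\log4)\,\sigma\circ F^j\quad\text{for }\Sigma_j<t\le\Sigma_{j+1}.
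\end{equation}
There is a constant $A\ge1$ such that $m\{\Sigma_j>Aj/2\}=O(j^{-\gamma})$. To see this, pass to i.i.d.\ variables by (g$_1$) and truncate them at $j$, which costs $O(j^{-\gamma})$. The second moments of the $j$ truncated variables add up to $v=O(j^{2-\min\{\gamma,1/2\}})$. By Bennett's inequality \cite{Be}, their sum exceeds its mean by $aj$ with probability at most $(ev/(aj^2))^a$. This is $O(j^{-\gamma})$ for large $a$.

Sum this bound over the powers of $2$, and sum the tail of $\sigma\circ F^j$ over all $j\ge J$. Outside a set of measure $O(J^{-\gamma})$, we get $\Sigma_j\le Aj$ and $(\log4)\,\sigma\circ F^j\le j$ for all $j\ge J$. There, \eqref{e.der} gives $\log|(g^t)'|\ge t/A$ for all $t>AJ$. So the maps are $\lambda$-expanding for $\lambda=1/(2A)$, with the required tails.

Let $Z_k=\{\langle x\rangle<4^{-n_k}\}$. An excursion from $\Delta$ that visits $Z_k$ has $\sigma>n_k$. By (g$_2$),
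\[
\mu_f(Z_k)\le C\int_{\{\sigma>n_k\}}\sigma\,dm\le Cn_k^{-\gamma}.
\]
Under $f_k$, an excursion from $I_k$ spends at least $(b-1)n_k$ iterates in $Z_k$. The integral $\int\sigma\,dm$ for $f_k$ converges to that for $f$. Hence, for large $k$,
\[
\mu_{f_k}(Z_k)\ge c(b-1)n_k|I_k|\ge c'(b-1)n_k^{-\gamma},
\]
with $c'$ independent of $b$. For large $b$ we obtain $\|\rho_{f_k}-\rho_f\|_1\ge n_k^{-\gamma}$. This proves item (2).

For item (3), change the depth on $I_k$ to $\lceil1/|I_k|\rceil$ instead. This exceeds $2n_k$ for large $k$, so $f_k\to f$ in $C^\infty$. The integrals $\int\sigma\,dm$ remain bounded. By \eqref{e.der}, (g$_2$) and Birkhoff's theorem, the maps are $\lambda$-expanding with a common $\lambda>0$. The argument above now gives $\mu_{f_k}(Z_k)\ge c>0$. So every weak* limit of the measures $\mu_{f_k}$ has an atom at $0$.

\subsection{Sharpness of the threshold}
We prove item (1). Take $\gamma=4$ and $\lambda=(\log4)/r\le\log2$. The perturbation will trap orbits for a long time near $0$, while they expand at a rate only slightly below $\lambda$. The integer $n_0$ is chosen first, and then only large $k$ are considered. Put
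\[
I=I_k,\qquad n=2^{3k},\qquad p=2^{-3k},\qquad\nu=p\,\nu_0+(1-p)\nu_I,
\]
where $\nu_I$ is a fixed smooth bump, rescaled to be a probability density supported in $I$. Recall that $|I|$ is a constant times $2^{-5k}$. Define $f_k$ by replacing the two laps on $I$ with an even number of equal laps of depth $n$, profile $\nu$ and length $\ell$, where
\[
4^{-n/r}e^{k^2}\le\ell\le2\cdot4^{-n/r}e^{k^2}.
\]
Outside $\Theta_\nu^{-1}(I)$, the function $\Theta_\nu$ is $\Theta_{\nu_0}$ composed with affine maps of slope $1/p$. On $I$ we have $\nu\ge p/2$ and $\|\nu\|_{C^r}\le e^{Ck}$. Therefore $\|\Theta_\nu\|_{C^r}\le e^{Ck}$, and
\[
\|f_k|_I\|_{C^r}\le4^{-n}\ell^{-r}e^{Ck}\le e^{Ck-rk^2}\to0 .
\]
So the $C^\infty$ maps $f_k$ converge to $f$ in $C^r$, and $\max|f_k'|=4$.

\subsubsection*{An induced map}
From now on $F=f_k^\sigma$ is the first return map of $f_k$, for which \eqref{e.F} still holds. Its inverse branches $h$ with image in $I$ satisfy $|h'|\le\ell e^{Ck}$ and $|(\log|h'|)'|\le e^{Ck}$. On $\Delta\setminus I$, the function $|h'|$ is a constant multiple of the one given by the profile $\nu_0$. Since $\ell e^{Ck}\to0$ for every $C$, the chain rule gives two properties of any composition $h$ of these branches:
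\begin{enumerate}
\item[(i)] $|h'|$ varies by a factor at most $2$ on each lap contained in $I$;
\item[(ii)] on $\Delta\setminus I$, the oscillation and the derivative of $\log|h'|$ are bounded by absolute constants.
\end{enumerate}

Let $\kappa(x)$ be the least $j\ge0$ with $F^j(x)\notin I$. Choose $x$ uniformly in $I$. Condition on $\kappa>j$, on the first $j$ branches followed by $x$, and on the lap containing $F^j(x)$. By (i), the coordinate $y_j$ of $F^j(x)$ in this lap has conditional density between $\nu/2$ and $2\nu$. The next return lies in $I$ if $y_j\in I$, and outside $I$ if $y_j\in\Delta\setminus I$. Hence
\begin{equation}\label{e.kappa}
(1-2p)^j\le\PP(\kappa>j)\le(1-p/16)^j .
\end{equation}
By \eqref{e.nu}, the conditional moments of $\iota(y_j)$ are bounded. By (ii), the map $\bar F=F^{\kappa+1}=f_k^{\bar\sigma}$ has full branches, $|\bar F'|\ge e^2$, and an absolute distortion bound. So (g$_1$) and (g$_2$) apply to it with absolute constants. Also by (ii), $F^\kappa(x)$ has bounded density on $\Delta\setminus I$. In particular $\bar\sigma$ is integrable.

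\subsubsection*{Instability}
On $I$ we have $\bar\sigma\ge n\kappa$. By (g$_2$) and \eqref{e.kappa},
\[
\mu_{f_k}(\Delta)=\frac{\int(\kappa+1)\,d\mu_{\bar F}}{\int\bar\sigma\,d\mu_{\bar F}}\le C\,\frac{1+|I|/p}{n|I|/p}=O(2^{-k}).
\]
The interior of $\Delta$ has positive $\mu_f$-measure, so $\mu_{f_k}\not\to\mu_f$.

\subsubsection*{Expansion times}
On each branch domain of $\bar F$ define the constants
\[
Y=\sup\big(1+\lambda\bar\sigma-\log|\bar F'|\big)^+,\qquad\widehat Y=\sup\max_{0\le t\le\bar\sigma}\big(\lambda t-\log|(f_k^t)'|\big).
\]
Then $Y\le1+\widehat Y$. By \eqref{e.F}, $\widehat Y\le3\sigma$ outside $I$, and $Y\le(C+\iota(y)-n_0\log2)^+$ outside $I_*$, with $C$ absolute. Moreover $\int_{I_*\setminus I}\sigma^{3/2}dm=O(4^{-n_0}n_0^{3/2})$. So $\int_{\Delta\setminus I}Y^{3/2}dm\to0$ as $n_0\to\infty$, uniformly in $k$.

On $I$, \eqref{e.F} and the choice of $\ell$ give $\lambda\sigma-\log|F'|\le2k^2+\iota(y)$. This is where we use that $e^{\lambda n}=4^{n/r}$. Therefore, on $I$,
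\[
\widehat Y\le3(n+1)+\sum_{j<\kappa}\big(2k^2+4\iota(y_j)\big)+3\,\sigma\circ F^\kappa .
\]
By Minkowski's inequality and \eqref{e.kappa}, the $L^{3/2}$ norm of the right side, for normalized Lebesgue measure on $I$, is at most
\[
Cn+Ck^2\sum_{j\ge0}\PP(\kappa>j)^{2/3}=O(k^22^{3k}).
\]
Thus $\int_I(1+\widehat Y)^{3/2}dm=O(k^32^{-k/2})\to0$.

Taking $n_0$ large and then $k$ large, we can therefore make $\int Y^{3/2}dm$ as small as we wish, while $\int\widehat Y^{3/2}dm$ is bounded in $k$. By (g$_1$) and Markov's inequality, $(Y\circ\bar F^j)_j$ is then dominated by an i.i.d.\ sequence that does not depend on $k$ and has mean less than $1/4$. Also $m\{\widehat Y\circ\bar F^j>j/2\}\le Cj^{-3/2}$. By the strong law of large numbers,
\[
\sum_{i<j}Y\circ\bar F^i\le\frac j4\quad\text{and}\quad\widehat Y\circ\bar F^j\le\frac j2\qquad\text{for all }j\ge J,
\]
outside a set whose measure tends to $0$ as $J\to\infty$, uniformly in $k$. Put $\bar\Sigma_j=\sum_{i<j}\bar\sigma\circ\bar F^i$. Outside that set,
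\[
\log|(f_k^t)'|-\lambda t\ge\sum_{i<j}(1-Y\circ\bar F^i)-\widehat Y\circ\bar F^j\ge\frac j4
\]
whenever $j\ge J$ and $\bar\Sigma_j\le t\le\bar\Sigma_{j+1}$. In particular $\ce_{f_k}\le\bar\Sigma_J$ there. Since $\bar\Sigma_j=O(j)$ almost everywhere, $f_k$ is $\lambda$-expanding. The same argument, with $I=\emptyset$, applies to $f$.

Finally, $\bar\sigma$ equals the return time of $f$ outside $I_k$, and $|I_k|\to0$. So $\sup_km\{\bar\sigma>t\}\to0$ as $t\to\infty$. By (g$_1$) the same holds for $\bar\Sigma_J$, for each fixed $J$. Hence $\sup_km\{\ce_{f_k}>t\}\to0$. This completes the proof of Theorem~\ref{t.D}. \qed

\begin{thebibliography}{ABV}

\bibitem[A]{A} J. F. Alves, \emph{Strong statistical stability of non-uniformly expanding maps}, Nonlinearity 17 (2004), 1193--1215; arXiv:math/0311439.

\bibitem[ABV]{ABV} J. F. Alves, C. Bonatti, M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000), 351--398.

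\bibitem[AGL]{AGL} J. F. Alves, D. Gama, S. Luzzatto, \emph{Statistical stability of interval maps with critical points and singularities}, arXiv:2302.09890.

\bibitem[AV]{AV} J. F. Alves, M. Viana, \emph{Statistical stability for robust classes of maps with non-uniform expansion}, Ergodic Theory Dynam. Systems 22 (2002), 1--32.

\bibitem[AVi]{AVi} J. F. Alves, H. Vilarinho, \emph{Strong stochastic stability for non-uniformly expanding maps}, Ergodic Theory Dynam. Systems 33 (2013), 647--692.

\bibitem[Ar]{Ar} V. Ara\'ujo, \emph{Semicontinuity of entropy, existence of equilibrium states and continuity of physical measures}, arXiv:math/0410099.

\bibitem[BV]{BV} V. Baladi, M. Viana, \emph{Strong stochastic stability and rate of mixing for unimodal maps}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 483--517.

\bibitem[Be]{Be} G. Bennett, \emph{Probability inequalities for the sum of independent random variables}, J. Amer. Statist. Assoc. 57 (1962), 33--45.

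\bibitem[B1]{B1} D. Burguet, \emph{Entropy of physical measures for $C^\infty$ dynamical systems}, Comm. Math. Phys. 375 (2020), 1201--1222.

\bibitem[B2]{B2} D. Burguet, \emph{SRB measures for $C^\infty$ surface diffeomorphisms}, Invent. Math. 235 (2024), 1019--1062.

\bibitem[CJS]{CJS} F. Colombini, E. Jannelli, S. Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa 10 (1983), 291--312.

\bibitem[D]{D} A. Delplanque, \emph{Hyperbolic absolutely continuous invariant measures for $C^r$ one-dimensional maps}, arXiv:2410.23021.

\bibitem[DL]{DL} A. Delplanque, H. Li, \emph{Continuity of Lyapunov exponents for $C^r$ one-dimensional maps}, arXiv:2510.18804.

\bibitem[DT]{DT} N. Dobbs, M. Todd, \emph{Free energy and equilibrium states for families of interval maps}, arXiv:1512.09245.

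\bibitem[FT]{FT} J. M. Freitas, M. Todd, \emph{Statistical stability of equilibrium states for interval maps}, arXiv:0709.1395.

\bibitem[GG]{GG} M. Ghisi, M. Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, arXiv:1107.2694.

\bibitem[K]{K} U. Krengel, \emph{Ergodic theorems}, de Gruyter, Berlin, 1985.

\bibitem[L]{L} C. Liverani, \emph{Multidimensional expanding maps with singularities: a pedestrian approach}, arXiv:1110.2001.

\bibitem[O]{O} D. Ornstein, \emph{A remark on the Birkhoff ergodic theorem}, Illinois J. Math. 15 (1971), 77--79.

\bibitem[VV]{VV} P. Varandas, M. Viana, \emph{Existence, uniqueness and stability of equilibrium states for non-uniformly expanding maps}, arXiv:0803.2654.

\bibitem[Yom]{Yom} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\bibitem[You]{Y} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999), 153--188.

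\end{thebibliography}

\end{document}
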